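\documentclass{article}
\usepackage{amsmath}
\usepackage{cite}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\begin{titlepage}
\begin{center}
{\large\textbf{The relaxation time of all correlation functions in nonuniform autonomous one-dimensional reaction-diffusion models}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{2\baselineskip}

\begin{abstract}\noindent
In an earlier article, Aghamohammadi and Khorrami singled out a class of nonuniform autonomous reaction-diffusion models with boundaries, and found the relaxation time of their density profile in the thermodynamic limit. Here the spectral gap of the whole Markov generator is obtained for that class. It is the smaller of the gap of the density and an explicit rate associated with the parity of the particle number. This holds for every lattice length if the product of the two hopping coefficients is nonnegative, and for all large lengths otherwise. It leads to a third dynamical phase, which the density does not detect. The solvability conditions are then removed. For any compact set of links with positive hopping products, the largest relaxation time over all arrangements of the links is found in the thermodynamic limit, together with the exact thresholds of the fast phase for random links. Finally, among links with nonnegative hopping products, those for which the density always determines the gap are classified.
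\end{abstract}
\end{titlepage}
\newpage

\section{Introduction}
A reaction-diffusion model is autonomous if the evolution of its one-point functions is closed. In \cite{Sch}, it was shown that the equations for the $k$-point functions of such a model involve no higher correlations, and that the spectrum is that of an anisotropic Heisenberg chain (see also \cite{ADHR}). In \cite{AK01}, uniform autonomous models with boundaries were found to have a fast phase and a slow phase. The relaxation time of the density depends on the boundary rates only in the latter. In \cite{AK03}, translation-invariant two-point functions were studied on a ring, and it was found that they can relax more slowly than the mean density.

In \cite{I}, the static profile of nonuniform autonomous models was obtained under conditions called superautonomy. In \cite{KA}, the relaxation of the magnetization was studied for piecewise uniform and alternating kinetic Ising chains. In \cite{II}, the relaxation of the density was solved for those autonomous models in which three combinations of the rates, $\kappa$, $\nu$, and $\eta\,\theta$, are link-independent. That calculation concerns $(L+1)$ of the $2^{L+1}$ eigenvalues of the generator, where $L$ is the number of links. It does not decide whether some other observable relaxes more slowly, and it does not cover general disorder.

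Reductions of a many-body gap to a one-body gap are known in other settings. In \cite{CLR}, Aldous' conjecture on the interchange process was proved. In \cite{Salez}, it was shown that a strictly increasing eigenfunction of a monotone process determines its gap, and this was applied to symmetric exclusion with reservoirs. Related identities for exchange models were obtained in \cite{CQS}. In \cite{KN,NSS}, the gap and the ordering of the energy levels of the ferromagnetic XXZ chain were found, for the boundary fields which make the chain quantum-group invariant. The models considered here need not be monotone, reversible, or quantum-group invariant, and for them the reduction can fail.

In this article the gap of the whole generator is studied. There are three results. The main one is \eqref{main}, which gives the gap for the entire class of \cite{II}. It shows that the time found there is the largest relaxation time of the system, except in an explicitly determined third phase. The second consists of \eqref{worst} and \eqref{random}, which extend the formula and the phase boundaries of \cite{II} to arbitrary and to random arrangements of links with $\eta\,\theta>0$, again for all observables. The third is the criterion \eqref{local}, under which the density determines the gap however the rates vary along the lattice.

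The paper is arranged as follows. In section 2, the generator is brought to a block triangular form. In section 3, the class of \cite{II} is treated. Section 4 deals with arbitrary and random rates. In section 5, the links are classified. Section 6 contains examples, and section 7 the concluding remarks.

\section{Correlation functions of autonomous models with nonuniform reaction rates}
The sites are numbered $0,\dots,L$, with $L\geq1$. As in \cite{II}, the link $\alpha$ joins the sites $(\alpha\pm\mu)$, where $\mu:=1/2$. Instead of the occupation number $n_i$, the spin $s_i:=2\,n_i-1$ is used. The expectation value of an observable $Q$ evolves as
\begin{equation}
\frac{\rd}{\rd t}\langle Q\rangle=\langle\cL\,Q\rangle,\qquad
\cL=\cL'_0+\sum_\alpha\cL_\alpha+\cL'_L .
\end{equation}
The boundary terms inject and extract particles at the sites $0$ and $L$. Denoting the sum of the injection and extraction rates at these sites by $g_0$ and $g_L$, respectively, one has
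\begin{equation}
\cL'_0\,s_0=-g_0\,s_0+\mathrm{const},\qquad
\cL'_L\,s_L=-g_L\,s_L+\mathrm{const}.
\end{equation}

Let $s$ and $s'$ be the left and right spins of the link $\alpha$. For an autonomous model,
\begin{align}\label{link}
\cL_\alpha\,s&=-u_\alpha\,s+\theta_\alpha\,s'+\mathrm{const},\nonumber\\
\cL_\alpha\,s'&=\eta_\alpha\,s-v_\alpha\,s'+\mathrm{const},\nonumber\\
\cL_\alpha\,(s\,s')&=-w_\alpha\,s\,s'+\mbox{terms of degree at most one}.
\end{align}
Autonomy is the absence of $s\,s'$ from the first two lines. The third line defines $w_\alpha$. The parameters $\eta$ and $\theta$ are those of \cite{II}, and
\begin{equation}
u=-\nu,\qquad v=-\kappa .
\end{equation}
The parameter $w$ does not enter the equations for the one-point functions.

Let $\rho_1$, $\rho_2$, and $\rho_3$ be the rates of flipping only $s$, only $s'$, and both. They are nonnegative functions of $(s,s')$. The left-hand sides of \eqref{link} are $-2(\rho_1+\rho_3)\,s$, $-2(\rho_2+\rho_3)\,s'$, and $-2(\rho_1+\rho_2)\,s\,s'$. Denoting the average over the four configurations by a bar, one obtains
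\begin{align}\label{rates}
u&=2\,\overline{(\rho_1+\rho_3)},&
v&=2\,\overline{(\rho_2+\rho_3)},&
w&=2\,\overline{(\rho_1+\rho_2)},\nonumber\\
\theta&=-2\,\overline{(\rho_1+\rho_3)\,s\,s'},&
\eta&=-2\,\overline{(\rho_2+\rho_3)\,s\,s'}.
\end{align}
So $w$ is half the sum of the eight rates which change exactly one site. It also follows that on each link
\begin{equation}\label{ineq}
|\theta|\leq u,\qquad|\eta|\leq v,\qquad
w\geq|u-v|,\qquad w\geq|\theta-\eta|.
\end{equation}

The products $s_A:=\prod_{i\in A}s_i$, where $A$ is a set of sites, form a basis of the observables. By \eqref{link}, $\cL$ does not raise their degree, so it is block triangular \cite{Sch}. The spectrum of $(-\cL)$ consists of the eigenvalue zero of the constant function, and the spectra of the diagonal blocks $K_1,\dots,K_{L+1}$. The block $K_k$ acts on functions of sets with $k$ elements:
\begin{equation}\label{block}
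(K_k\,f)(A)=U(A)\,f(A)-\sum_{A\to B}h(A,B)\,f(B).
\end{equation}
Here $A\to B$ is a move, in which one element of $A$ crosses a link $\alpha$ to a site outside $A$. The coefficient $h$ is $\theta_\alpha$ for a move to the right and $\eta_\alpha$ for a move to the left. Calling a maximal run of consecutive sites of $A$ a cluster, one has
\begin{equation}\label{U}
U(A)=\sum_{\mathrm{clusters}\ \{i,\dots,j\}}
\Big(v_{i-\mu}+\sum_{i<\alpha<j}w_\alpha+u_{j+\mu}\Big),
\end{equation}
with the conventions $v_{-\mu}:=g_0$ and $u_{L+\mu}:=g_L$.

Let $\gamma_k$ be the smallest real part of an eigenvalue of $K_k$. The gap of the generator is
\begin{equation}
\gamma:=\min_{1\leq k\leq L+1}\gamma_k ,
\end{equation}
and the relaxation time of the system is $\gamma^{-1}$. The quantity studied in \cite{II} is $\gamma_1$. The last block corresponds to the product of all spins, that is, to the parity of the particle number. It is one-dimensional, and
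\begin{equation}\label{parity}
\gamma_{L+1}=g_0+g_L+W,\qquad W:=\sum_\alpha w_\alpha .
\end{equation}

Conjugating $K_k$ by the diagonal matrix $\prod_{i\in A}\chi_i$ multiplies $\theta_\alpha$ by $(\chi_{\alpha+\mu}/\chi_{\alpha-\mu})$ and divides $\eta_\alpha$ by the same number. These ratios can be chosen independently. So the spectra do not change if $(\theta_\alpha,\eta_\alpha)$ is replaced by any pair $(r_\alpha,l_\alpha)$ with
\begin{equation}
r_\alpha\,l_\alpha=\eta_\alpha\,\theta_\alpha .
\end{equation}
For a vanishing product this follows by taking a limit. Such a choice will be called a gauge, and the notation $J_\alpha:=\sqrt{|\eta_\alpha\,\theta_\alpha|}$ will be used.

If all the products are nonnegative, one can take $r_\alpha,l_\alpha\geq0$ and write
\begin{equation}\label{Vform}
(K_k\,f)(A)=V(A)\,f(A)+\sum_{A\to B}h(A,B)\,[f(A)-f(B)],
\end{equation}
where $h$ is now $r_\alpha$ or $l_\alpha$, and
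\begin{align}\label{V}
V(A)&=\sum_{\mathrm{clusters}\ \{i,\dots,j\}}
\Big(q_{i-\mu}+\sum_{i<\alpha<j}w_\alpha+p_{j+\mu}\Big),\nonumber\\
q_\alpha&:=v_\alpha-l_\alpha,\quad p_\alpha:=u_\alpha-r_\alpha,\quad
q_{-\mu}:=g_0,\quad p_{L+\mu}:=g_L .
\end{align}
The expression in parentheses will be called the cost of the cluster. The off-diagonal elements of $K_k$ are now nonpositive, and the Collatz--Wielandt bound applies:
\begin{equation}\label{CW}
f>0\quad\mbox{and}\quad K_k\,f\geq E\,f
\qquad\Longrightarrow\qquad\gamma_k\geq E .
\end{equation}
This is Gershgorin's theorem for the matrix $K_k(A,B)\,f(B)/f(A)$. The row sums of $K_k$ are the values of $V$, so the Perron--Frobenius theorem also gives
\begin{equation}\label{rows}
\min V\leq\gamma_k\leq\max V .
\end{equation}
Both inequalities are strict if $K_k$ is irreducible and $V$ is not constant.

\section{Relaxation of the whole system towards the static solution}

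\subsection{Comparison with the one-point functions}
The first step is valid for arbitrary link-dependent rates with $\eta_\alpha\,\theta_\alpha\geq0$. It is an algebraic form of the basic coupling of exclusion processes \cite{Lig}. Suppose that in some nonnegative gauge
\begin{equation}\label{tag}
V(A)\geq V(\{x\})\qquad\mbox{for all $A$ and all $x\in A$}.
\end{equation}
For real $E<\gamma_1$, let $\phi$ be the result of applying $(K_1-E)^{-1}$ to the constant function $1$. Since $K_1$ is a multiple of the identity minus a nonnegative matrix, the Neumann series shows that $\phi>0$. Also $K_1\,\phi\geq E\,\phi$. Put
\begin{equation}
f(A):=\min_{i\in A}\phi_i ,
\end{equation}
and let the minimum be attained at $x$.

Consider the sum in \eqref{Vform}. A move of an element other than $x$ contributes a nonnegative amount, as $B$ still contains $x$. A move of $x$ to a neighbor $x'$ contributes at least $h\,(\phi_x-\phi_{x'})$. If the neighbor $x'$ belongs to $A$, this move is absent, but then $\phi_x-\phi_{x'}\leq0$. Together with \eqref{tag}, these give
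\begin{equation}
(K_k\,f)(A)\geq(K_1\,\phi)_x\geq E\,f(A).
\end{equation}
Using \eqref{CW} and letting $E\to\gamma_1$, one concludes that \eqref{tag} implies $\gamma=\gamma_1$.

\subsection{The solvable class with $\eta\,\theta\geq0$}
In the rest of this section $u$, $v$, and $\eta\,\theta$ are link-independent. This is the class of \cite{II}. The other parameters, in particular $w_\alpha$, may vary arbitrarily. As in \cite{II}, define
\begin{equation}
\zeta:=g_0-v,\qquad\lambda:=g_L-u ,
\end{equation}
and write $x_+:=\max(x,0)$. Take first $\eta\,\theta=J^2>0$. There are two cases.

\medskip\noindent
\textbf{Case 1:} $(-\zeta)_+\,(-\lambda)_+\leq J^2$.

Since $J^2\leq u\,v$, there is a link-independent gauge with
\begin{equation}
(u-g_L)_+\leq r\leq u,\qquad(v-g_0)_+\leq l\leq v .
\end{equation}
In this gauge $0\leq q\leq g_0$ and $0\leq p\leq g_L$. So all clusters have nonnegative cost, and the cluster containing $x$ costs at least $V(\{x\})$. Hence \eqref{tag} holds. Moreover $V(\{x\})\leq g_0+g_L$, so by \eqref{rows}
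\begin{equation}\label{case1}
\gamma=\gamma_1\leq g_0+g_L .
\end{equation}

\medskip\noindent
\textbf{Case 2:} $\zeta<0$, $\lambda<0$, and $\zeta\,\lambda>J^2$.

In the gauge $l=v-g_0$, one has $q=g_0$ and $p>g_L$. So $V(\{x\})>g_0+g_L$ for $x<L$, with equality for $x=L$. By the strict form of \eqref{rows},
\begin{equation}\label{case2}
E:=\gamma_1>g_0+g_L .
\end{equation}

Now go to the symmetric gauge $r=l=J$. Let $\phi$ be the positive eigenvector of $K_1$ with the eigenvalue $E$, and define
\begin{equation}
y_0:=g_0,\qquad y_j:=v-J\,\frac{\phi_{j-1}}{\phi_j},\quad 1\leq j\leq L .
\end{equation}
The eigenvalue equation reads
\begin{equation}\label{eig}
u-J\,\frac{\phi_{j+1}}{\phi_j}=E-y_j,\quad 0\leq j<L,\qquad\quad y_L=E-g_L .
\end{equation}
It follows that
\begin{equation}
y_{j+1}=v-\frac{J^2}{y_j+u-E},\qquad 0\leq j<L,
\end{equation}
where all the denominators are positive. The right-hand side is an increasing function of $y_j$, so the sequence $y_j$ is monotone. By \eqref{case2}, $y_L>y_0$. Therefore
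\begin{equation}\label{mono}
0\leq g_0=y_0\leq y_1\leq\cdots\leq y_L=E-g_L\leq E .
\end{equation}

Fix $k$ with $1\leq k\leq L$, and define the area of a set with $k$ elements by
\begin{equation}
a(A):=\sum_{i\in A}i-\frac{k\,(k-1)}{2}.
\end{equation}
A move to the right increases the area by one, and a move to the left decreases it by one. The area ranges from $0$ to
\begin{equation}
M:=k\,(L+1-k)\geq L .
\end{equation}
The value $0$ is taken only by $A_-:=\{0,\dots,k-1\}$, which is the only set without a move to the left. The value $M$ is taken only by $A_+:=\{L-k+1,\dots,L\}$, which is the only set without a move to the right.

The test function is obtained by stretching $\phi$ over this longer range. Put $f(A):=f_{a(A)}$, where $f_0:=1$ and
\begin{equation}
\frac{f_{a+1}}{f_a}:=\frac{\phi_{j(a)+1}}{\phi_{j(a)}},\qquad j(a):=\min(a,L-1).
\end{equation}
In \eqref{block}, each move to the right is accompanied by one term $u$ in $U(A)$, and each move to the left by one term $v$. So, for a set of area $a$, these moves contribute to $(K_k\,f)/f$ the amounts
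\begin{equation}
u-J\,\frac{f_{a+1}}{f_a}=E-y_{j(a)},\qquad
v-J\,\frac{f_{a-1}}{f_a}=y_{j(a-1)+1},
\end{equation}
respectively. Both are nonnegative by \eqref{mono}. The remaining terms of $U(A)$ are $w_\alpha$'s and boundary rates, which are nonnegative too.

If $0<a<M$, there is at least one move of each kind. As $j(a-1)+1\geq j(a)$,
\begin{equation}
\frac{(K_k\,f)(A)}{f(A)}\geq E-y_{j(a)}+y_{j(a-1)+1}\geq E .
\end{equation}
The set $A_-$ contains the site $0$, so there the ratio is at least $g_0+(E-y_0)=E$. The set $A_+$ contains the site $L$, and $j(M-1)=L-1$, so there the ratio is at least $g_L+y_L=E$. Thus \eqref{CW} gives $\gamma_k\geq E$.

\medskip
In both cases it has been shown that
\begin{equation}\label{order}
\gamma_k\geq\gamma_1,\qquad 1\leq k\leq L .
\end{equation}
Only $0<J^2\leq u\,v$ and the nonnegativity of $u$, $v$, $w_\alpha$, $g_0$, and $g_L$ were used. By the continuity of eigenvalues, \eqref{order} holds for $J=0$ as well.

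\subsection{The solvable class with $\eta\,\theta<0$}
In the gauge $r=-l=J$, the block $K_k$ is the diagonal matrix $U$ plus a real antisymmetric matrix. Hence $\gamma_k\geq\min U$. As $\eta_\alpha$ and $\theta_\alpha$ have opposite signs, \eqref{ineq} gives
\begin{equation}
w_\alpha\geq2\,J,\qquad u+v\geq2\,J .
\end{equation}
Put $E_0:=u+v+\min(0,\zeta,\lambda)$. In \eqref{U}, a cluster other than the whole lattice contributes at least $E_0$, plus $2\,J$ for each of its internal links. An isolated interior site contributes $(u+v)$, and the whole lattice at least $2\,J\,L$. So for large $L$, every set with two or more elements satisfies
\begin{equation}\label{negU}
U(A)\geq E_0+2\,J,
\end{equation}
except possibly $\{0,L\}$, for which $U=u+v+g_0+g_L$.

It remains to bound $\gamma_1$ from above. The trace of $K_1$ gives
\begin{equation}\label{trace}
\gamma_1\leq\frac{L\,(u+v)+g_0+g_L}{L+1}\leq u+v+g_0+g_L .
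\end{equation}
If $\min(\zeta,\lambda)\geq-J$, the first inequality shows that $\limsup\gamma_1\leq E_0+J$ as $L\to\infty$.

Otherwise, suppose by symmetry that $\zeta\leq\lambda$ and $\zeta<-J$. Writing $E=u+v-J\,(z-z^{-1})$ and expanding the determinant at both ends, one finds
\begin{align}
\det(K_1-E)&=F_{L+1}+(\zeta+\lambda)\,F_L+\zeta\,\lambda\,F_{L-1},\nonumber\\
F_n&:=J^n\,\frac{z^{n+1}-(-z)^{-n-1}}{z+z^{-1}} .
\end{align}
The ratio of this determinant to $F_{L-1}$ tends to $(J\,z+\zeta)(J\,z+\lambda)$, locally uniformly in $|z|>1$. By Hurwitz's theorem it has a zero tending to $(-\zeta/J)$. The corresponding eigenvalue tends to $E_0+J^2/|\zeta|$, so again $\limsup\gamma_1\leq E_0+J$.

Comparing with \eqref{negU} and \eqref{trace}, one finds that $\gamma=\gamma_1$ for all $L$ exceeding a number which depends only on $u$, $v$, $J$, $g_0$, and $g_L$.

\subsection{The gap and the dynamical phases}
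Combining \eqref{parity}, \eqref{order}, and the last conclusion, one arrives at the main result.

\medskip\noindent
\textit{For every autonomous model with link-independent $\kappa$, $\nu$, and $\eta\,\theta$, and for all boundary rates, the gap of the whole generator is}
\begin{equation}\label{main}
\gamma=\min\Big(\gamma_1,\;g_0+g_L+\sum_\alpha w_\alpha\Big).
\end{equation}
\textit{This holds for every $L$ if $\eta\,\theta\geq0$, and for all sufficiently large $L$ if $\eta\,\theta<0$.}

\medskip
The limit of $\gamma_1$ as $L\to\infty$ was obtained in \cite{II}. Denoted by $\tau_1^{-1}$, it is the smallest of the numbers
\begin{align}\label{tau1}
&u+v-2\,\mathrm{Re}\sqrt{\eta\,\theta},\nonumber\\
&u+v+\zeta+\eta\,\theta/\zeta\qquad\mbox{(included if $\zeta<-J$)},\nonumber\\
&u+v+\lambda+\eta\,\theta/\lambda\qquad\mbox{(included if $\lambda<-J$)}.
\end{align}
The fast phase is the region where only the first number is present, and the rest is the slow phase. If the lattice consists of the first $L$ links of a fixed sequence, $W$ increases to a limit $W_\infty$, which may be infinite. The limiting relaxation time of the system is then
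\begin{equation}\label{tau}
\tau=\max\left(\tau_1,\;\frac{1}{g_0+g_L+W_\infty}\right).
\end{equation}

If $\kappa\neq\nu$ or $\eta\,\theta<0$, then $W_\infty$ is infinite by \eqref{ineq}, and no observable is slower than the density. The same is true in the whole fast phase, by \eqref{case1}. But if
\begin{equation}\label{third}
g_0+g_L+W_\infty<\tau_1^{-1},
\end{equation}
the system is in a third phase, which may be called the parity phase. There the slowest mode comes from the $(L+1)$-point function. Its rate involves the sum of the two boundary rates, and bulk rates on which the density does not depend.

For $W=0$ and $J>0$, \eqref{case1} and \eqref{case2} locate this phase exactly on every finite lattice:
\begin{equation}\label{hyp}
\gamma<\gamma_1\quad\Longleftrightarrow\quad
\zeta<0,\quad\lambda<0,\quad\zeta\,\lambda>\eta\,\theta .
\end{equation}

\section{Relaxation for arbitrary and random reaction rates}
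Now no parameter is assumed to be link-independent. Call $(u,v,w,J)$ the type of a link. Let $\cS$ be any compact set of types of autonomous links with $\eta\,\theta=J^2>0$, and let the lattice be built from members of $\cS$ in any order. The subscripts min and max refer to extrema over $\cS$.

Define
\begin{equation}
\Omega:=\{(q,p):\ q<v,\ p<u,\ (v-q)\,(u-p)\geq J^2\ \mbox{for all types in $\cS$}\}.
\end{equation}
This region contains the origin, by \eqref{ineq}. A point $(q,p)$ belongs to it iff $q<v_{\min}$ and $q+p\leq\Phi(q)$, where
\begin{equation}\label{Phi}
\Phi(q):=\min_{\cS}\left(q+u-\frac{J^2}{v-q}\right).
\end{equation}
The function $\Phi$ is strictly concave, and tends to $-\infty$ at both ends of the interval $(-\infty,v_{\min})$. So $(q+p)$ attains its maximum on $\Omega$ at a unique point $(q_*,p_*)$. Put
\begin{align}\label{Gamma}
\Gamma_*&:=q_*+p_*=\max\Phi,\nonumber\\
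\Gamma_0&:=\max\{q+p:\ (q,p)\in\Omega,\ q\leq g_0\}=\Phi[\min(g_0,q_*)],\nonumber\\
\Gamma_L&:=\max\{q+p:\ (q,p)\in\Omega,\ p\leq g_L\},\nonumber\\
\Gamma&:=\min(\Gamma_0,\Gamma_L).
\end{align}
None of these numbers depends on the length of the lattice. One has $0\leq\Gamma\leq\Gamma_*$, and $\Gamma=\Gamma_*$ iff $g_0\geq q_*$ and $g_L\geq p_*$. For a single type, $q_*=v-J$ and $p_*=u-J$, and $\Gamma$ reduces to $\tau_1^{-1}$ of \eqref{tau1}.

\subsection{A lower bound for all correlation functions}
The set $I:=\{q:\Phi(q)\geq\Gamma\}$ is a closed interval. By \eqref{Gamma}, it contains a point not larger than $g_0$ and a point not smaller than $(\Gamma-g_L)$. For $q\in I$, use the gauge
\begin{equation}\label{gaugeq}
l_\alpha=v_\alpha-q,\qquad r_\alpha=\frac{J_\alpha^2}{v_\alpha-q}.
\end{equation}
Then $q_\alpha=q$ and $p_\alpha\geq\Gamma-q$ on every link.

If $\Gamma\leq g_0+g_L$, the interval $I$ meets $[\Gamma-g_L,g_0]$. For $q$ in the intersection, every cluster costs at least $\Gamma$. So by \eqref{rows}, $\gamma\geq\Gamma$.

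If $\Gamma>g_0+g_L$, the interval $I$ contains both $q:=g_0$ and $q':=\Gamma-g_L$, and $q<q'$. Fix $k\leq L$, and let $K_k$ be written in the symmetric gauge. Define
\begin{equation}
f(A):=\prod_{i\in A}\chi_i,\qquad\chi_0:=1,\qquad
\frac{\chi_{\alpha+\mu}}{\chi_{\alpha-\mu}}:=\frac{J_\alpha}{v_\alpha-q},
\end{equation}
and define $f'$ in the same way from $q'$. Then $(K_k\,f)/f$ is the function $V$ of the gauge \eqref{gaugeq}. In that gauge all clusters have nonnegative cost, and those not containing the site $L$ cost at least $\Gamma$. So $K_k\,f\geq\Gamma\,f$ on every set except $A_+$, where $K_k\,f\geq0$. Likewise $K_k\,f'\geq\Gamma\,f'$ on every set except $A_-$, where $K_k\,f'\geq0$.

A move to the right multiplies $(f'/f)$ by at least
\begin{equation}
\varrho:=\frac{v_{\max}-q}{v_{\max}-q'}>1,
\end{equation}
and $M\geq L$ such moves lead from $A_-$ to $A_+$. So $f'$ can be rescaled to satisfy
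\begin{equation}
\frac{f'(A_+)}{f(A_+)}=\frac{f(A_-)}{f'(A_-)}=:R\geq\varrho^{L/2}.
\end{equation}
Then $K_k\,(f+f')\geq\Gamma\,[R/(1+R)]\,(f+f')$ on all sets. By \eqref{CW}, for every arrangement of the links,
\begin{equation}\label{lower}
\gamma_k\geq\Gamma\,(1-\varrho^{-L/2}),\qquad 1\leq k\leq L .
\end{equation}

\subsection{Arrangements which attain the bound}
Take $E>\Gamma_0$. In the symmetric gauge, the successive pivots of $(K_1-E)$, starting from the site $0$, are $(y_j+u_{j+\mu}-E)$ for $j<L$, where
\begin{equation}
y_0=g_0,\qquad y_{j+1}=v_{j+\mu}-\frac{J_{j+\mu}^2}{y_j+u_{j+\mu}-E}.
\end{equation}
If a pivot is nonpositive, the corresponding principal submatrix of $K_1$ has an eigenvalue not larger than $E$. Then $\gamma_1\leq E$, whatever the other links are.

Choose the links one after another. If $y_j\leq E-u_{\min}$, a link with $u=u_{\min}$ gives a nonpositive pivot, and the construction stops. Otherwise choose the link so that
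\begin{equation}
y_{j+1}=G(y_j),\qquad G(y):=\min_{\cS}\left(v-\frac{J^2}{y+u-E}\right).
\end{equation}
The function $G$ is continuous for $y>E-u_{\min}$, and tends to $-\infty$ at the lower end of this range.

For all $y\leq g_0$ in this range, one has $G(y)<y$. If $y\geq v_{\min}$, this follows from $G(y)<v_{\min}$. If $y<v_{\min}$, then $\Phi(y)\leq\Gamma_0<E$, so some type satisfies $(y+u-E)(v-y)<J^2$, which again gives $G(y)<y$. Thus the sequence $y_j$ decreases. It cannot converge to a point inside the range, since that would be a fixed point of $G$. Nor can it converge to the lower end. So the construction stops after finitely many steps.

Therefore a finite pattern of links at the left end forces $\gamma_1\leq E$. By reflection, the same holds at the right end for $E>\Gamma_L$. For $E>\Gamma_*$ one has $\Phi<E$ everywhere, so the construction works from any initial value of $y$. Starting just to the right of an arbitrary link, with $y$ equal to the parameter $v$ of that link, one gets a finite pattern which forces $\gamma_1\leq E$ wherever it occurs.

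These patterns, together with the lower bounds above and \eqref{parity}, give the following.

\medskip\noindent
\textit{With the minimum taken over all arrangements of $L$ links from $\cS$,}
\begin{equation}\label{worst}
\lim_{L\to\infty}\min\gamma=
\begin{cases}
\Gamma,&w_{\min}>0\\
\min(\Gamma,\,g_0+g_L),&w_{\min}=0
\end{cases},
\end{equation}
\textit{while $\min\gamma_1$ tends to $\Gamma$ in both cases.}

\subsection{Random links}
Let the types of the links be independent, with a common distribution whose support is $\cS$. The smallest eigenvalue of a principal submatrix depends continuously on the types involved, and every neighborhood of a finite pattern has positive probability. So a pattern close to any given one occurs almost surely somewhere in the bulk. It also occurs at a given end, with a probability independent of $L$. This is the familiar rare-region argument for random operators \cite{KS}.

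It follows that $\limsup\gamma_1\leq\Gamma_*$ almost surely. If $g_0\geq q_*$ and $g_L\geq p_*$, then $\Gamma=\Gamma_*\leq g_0+g_L$, so $\gamma\geq\Gamma_*$ for every sample and every $L$. Otherwise $\Gamma<\Gamma_*$. Then for each $\epsilon>0$, the probability of $\gamma_1<\Gamma+\epsilon$ is bounded away from zero for large $L$. One arrives at the phase boundaries of the disordered system:
\begin{equation}\label{random}
\lim_{L\to\infty}\gamma=\Gamma_*\ \mbox{almost surely}
\quad\Longleftrightarrow\quad
g_0\geq q_*\ \mbox{and}\ g_L\geq p_* .
\end{equation}
This region is the fast phase. In it the density and the whole system have the same limiting relaxation time $\Gamma_*^{-1}$, which depends only on the support of the disorder and not on the values of $w$. The two thresholds add up to the gap.

Outside this region, if $w$ is not identically zero on $\cS$, then $W\to\infty$ almost surely. The limit points of $\gamma$ then lie in $[\Gamma,\Gamma_*]$ almost surely, and the lower end cannot be improved.

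\section{Classification of the links}
Finally, one can ask which links guarantee $\gamma=\gamma_1$ on every lattice built from them. Consider links with $\eta\,\theta\geq0$. For an isolated link, the one-point block has the smaller eigenvalue
\begin{equation}
e_-:=\frac{1}{2}\left[u+v-\sqrt{(u-v)^2+4\,\eta\,\theta}\,\right],
\end{equation}
and the two-point block has the eigenvalue $w$. The condition $w\geq e_-$ is equivalent to
\begin{equation}\label{local}
(u-w)_+\,(v-w)_+\leq\eta\,\theta .
\end{equation}

Suppose that every link satisfies \eqref{local}. Since $\eta_\alpha\,\theta_\alpha\leq u_\alpha\,v_\alpha$, there is a gauge with
\begin{equation}
(u_\alpha-w_\alpha)_+\leq r_\alpha\leq u_\alpha,\qquad
(v_\alpha-w_\alpha)_+\leq l_\alpha\leq v_\alpha .
\end{equation}
The link $\alpha$ contributes to $V(A)$ the amount $0$, $p_\alpha$, $q_\alpha$, or $w_\alpha$, according to whether $A$ contains neither of its ends, only the left one, only the right one, or both. In this gauge $p_\alpha$ and $q_\alpha$ lie in $[0,w_\alpha]$. So $V$ does not decrease when a site is added to $A$, and \eqref{tag} holds.

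Conversely, suppose that a link violates \eqref{local}. For the lattice consisting of that link, with $g_0=g_L=g$, one has $\gamma_1=e_-+g$ and $\gamma_2=w+2\,g$. So $\gamma<\gamma_1$ for small $g$. This proves the following.

\medskip\noindent
\textit{For a set of autonomous links with $\eta\,\theta\geq0$, the identity $\gamma=\gamma_1$ holds for all lengths, all arrangements, and all boundary rates, iff every link of the set satisfies \eqref{local}.}

\medskip
For such lattices the gap of a generator of size $2^{L+1}$ is the lowest eigenvalue of a tridiagonal matrix of size $(L+1)$. Equation \eqref{main} is not a consequence of this criterion, since it allows every link to violate \eqref{local}.

\section{Examples}
Empty and occupied sites are denoted by $\circ$ and $\bullet$, respectively.

\subsection{Voting, and diffusion with annihilation}
These are the two examples of \cite{II}. In both, particles hop to the left and to the right with the rates $e_\alpha$ and $h_\alpha$, each of which is at most $\min(u,v)$. Equation \eqref{rates} gives $w=u+v-e-h$ for both.

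For the diffused voting model, $\eta\,\theta=u\,v$, so \eqref{local} holds, as expected for a monotone process \cite{Salez}. For diffusion with annihilation, $\eta\,\theta=e\,h$, while $u-w\leq e$ and $v-w\leq h$. So \eqref{local} holds again. In both models $\gamma=\gamma_1$ for every $L$, even if $u$, $v$, and $e\,h$ are link-dependent.

\subsection{Diffusion with pair creation and annihilation}
Let the link $\alpha$ carry the reactions
\begin{align}
\circ\,\bullet\leftrightarrow\bullet\,\circ&\qquad\mbox{at the rate }D-b_\alpha,\nonumber\\
\circ\,\circ\leftrightarrow\bullet\,\bullet&\qquad\mbox{at the rate }C-b_\alpha,\nonumber\\
\circ\leftrightarrow\bullet&\qquad\mbox{at the rate $b_\alpha$, on each of its two sites},
\end{align}
where $C,D>0$ and $0\leq b_\alpha\leq\min(C,D)$. From \eqref{rates},
\begin{equation}
u=v=D+C,\qquad\eta=\theta=D-C,\qquad w_\alpha=4\,b_\alpha .
\end{equation}
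The model belongs to the class of \cite{II}, and its one-point equations do not contain $b_\alpha$. For $g_0=g_L=g<2\,\min(C,D)$, equations \eqref{tau1} and \eqref{tau} give
\begin{equation}
\tau^{-1}=\min\left[\,g+D+C-\frac{(D-C)^2}{D+C-g},\;\;2\,g+4\sum_\alpha b_\alpha\right].
\end{equation}
If all $b_\alpha$ vanish, then $\tau=1/(2\,g)$. This diverges as $g\to0$, although $\tau_1$ tends to the finite value $(D+C)/(4\,D\,C)$. If just one $b_\alpha$ is nonzero, increasing it takes the infinite system from the parity phase to the slow phase. This transition occurs without any change in the evolution of the density.

\subsection{Randomly oriented links}
Take a link with $u>v$ and $\eta\,\theta=J^2>0$, and replace it by its mirror image independently at each position, with a probability strictly between $0$ and $1$. The region $\Omega$ is symmetric in $q$ and $p$, so $q_*=p_*$, and
\begin{equation}
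\Gamma_*=u+v-\sqrt{(u-v)^2+4\,J^2}.
\end{equation}
The system is in the fast phase iff both boundary rates are at least $\Gamma_*/2$. If $g:=\min(g_0,g_L)$ is smaller than this, then
\begin{equation}
\Gamma=g+v-\frac{J^2}{u-g}.
\end{equation}
Either orientation alone has the fast-phase gap $(u+v-2\,J)$. So an arbitrarily small concentration of reversed links lowers the limiting gap by a finite amount.

\subsection{A superautonomous model with a slow two-point function}
Superautonomy requires only that $(u-v)$ and $(u\,v-\eta\,\theta)$ be link-independent \cite{I,II}. This is not enough for \eqref{main}. Take $L=2$, $g_0=0$, and $g_L=1$. Let the first link be that of section 6.2, with $C=D=3/2$ and $b=0$. On the second link, let each spin flip alone at the rate $(5-4\,s\,s')/2$. The types are
\begin{equation}
(u,v,w,J)=(3,3,0,0)\quad\mbox{and}\quad(5,5,10,4),
\end{equation}
so $u-v=0$ and $u\,v-J^2=9$ on both links.

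From \eqref{block}, $K_1$ has the eigenvalues $3$ and $7\pm\sqrt{17}$, while $K_2$ has the eigenvalues $14$ and $7\pm\sqrt{20}$, and $K_3=11$. Hence
\begin{equation}
\gamma=\gamma_2=7-\sqrt{20}<\min(\gamma_1,\gamma_3)=7-\sqrt{17}.
\end{equation}
By continuity, the inequality persists if the first link is given a small $J>0$, with $u=v=\sqrt{9+J^2}$. So the extra constraint introduced in \cite{II} for the transfer-matrix method cannot simply be dropped from \eqref{main}.

\section{Concluding remarks}
The relaxation of nonuniform autonomous models had previously been analyzed through their one-point functions. Here all correlation functions were included. For the class solved in \cite{II}, it was shown that only one other mode, that of the parity, can be slower than the density, and the region where this happens was determined. Outside that class, the largest relaxation time over all arrangements of a given set of links was expressed through a maximization over a convex region of the plane. The maximizing point gives the thresholds of the fast phase for random links. A condition on single links was also found which is necessary and sufficient for the density to determine the gap in every arrangement.

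Some cases remain open. Links with $\eta\,\theta<0$ were treated only within the class of \cite{II}, and only on long lattices. For a given random sample outside the fast phase, the gap was bounded but not expressed in closed form. Finally, the relaxation time considered here is the spectral one, as in \cite{II}, and the mixing time was not studied.

\end{document}
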